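\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\ff}{\mathcal{F}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\ee}{\mathbb{E}}

\title[The fractional Helly theorem for diameter]{A short proof of the fractional Helly theorem for diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dillon and Sober\'on proved a fractional version of the B\'ar\'any--Katchalski--Pach conjecture on the diameter of an intersection of convex sets. Their proof depends on Kalai's optimal fractional Helly theorem. We give a short, self-contained proof that replaces this dependence with one polynomial and one nearest point. The only Helly-type result we assume is Helly's theorem itself. The same argument proves the colorful version with no loss in the constant.
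\end{abstract}

\maketitle

\section{Introduction}

Helly's theorem \cite{Helly} states that \textit{a finite family of convex sets in $\rr^d$ has a common point whenever each subfamily of at most $d+1$ sets does.} Among its best-known extensions are the colorful theorem of Lov\'asz \cite{Barany} and the fractional theorem of Katchalski and Liu \cite{KL}.

B\'ar\'any, Katchalski, and Pach \cite{BKP} asked how large the common intersection must be when the intersections of small subfamilies are large. For the diameter, they proposed the following answer.

\begin{conjecture}[B\'ar\'any, Katchalski, Pach 1982 \cite{BKP}]\label{conj:BKP}
There is an absolute constant $c>0$ with the following property. A finite family of convex sets in $\rr^d$ has an intersection of diameter at least $cd^{-1/2}$ whenever each subfamily of at most $2d$ sets has an intersection of diameter at least $1$.
\end{conjecture}

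To our knowledge the conjecture is open. Bounds polynomial in $1/d$ are known \cite{Brazitikos, AAK}, as are colorful \cite{IN} and fractional \cite{FJT} variants with weaker guarantees on the diameter. Dillon and Sober\'on \cite[Theorem 1.2]{DS} reached the conjectured order $d^{-1/2}$ by passing to a large subfamily. The purpose of this note is to give a simpler proof of their theorem.

\begin{theorem}[Dillon, Sober\'on 2020 \cite{DS}]\label{thm:main}
There is a decreasing function $\gamma\colon(0,\sqrt2)\to(0,1]$, with $\gamma(c)\to1$ as $c\to0$, that has the following property. Given $c\in(0,\sqrt2)$, $\alpha\in(0,1]$, and $d\ge2$, put
\begin{equation}\label{eq:beta}
    \beta=1-\big(1-\alpha\gamma(c)\big)^{1/(2d)}.
\end{equation}
Let $\ff$ be a family of $n\ge 2d$ convex sets in $\rr^d$. If at least $\alpha\binom{n}{2d}$ of its subfamilies of size $2d$ have an intersection of diameter at least $1$, then some $\beta n$ or more members of $\ff$ have an intersection of diameter at least $cd^{-1/2}$.
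\end{theorem}

The condition $n\ge2d$ is implicit in \cite{DS}; without it the hypothesis is vacuous. Our function $\gamma$ is explicit: for $c\le1$, it is the probability that a standard Gaussian variable exceeds $c$ in absolute value. We obtain Theorem \ref{thm:main} from its colorful version.

\begin{theorem}\label{thm:colorful}
With $\gamma$, $c$, $\alpha$, $d$, and $\beta$ as above, let $\ff_1,\dots,\ff_{2d}$ be nonempty finite families of convex sets in $\rr^d$, and put $N=\prod_i|\ff_i|$. Suppose that $F_1\cap\dots\cap F_{2d}$ has diameter at least $1$ for at least $\alpha N$ tuples $(F_1,\dots,F_{2d})\in\ff_1\times\dots\times\ff_{2d}$. Then, for some $i$, at least $\beta|\ff_i|$ members of $\ff_i$ have an intersection of diameter at least $cd^{-1/2}$.
\end{theorem}

This is \cite[Theorem 1.3]{DS} with \eqref{eq:beta} in place of the smaller constant $1-2d(1-\alpha\gamma(c))^{1/(2d)}$. (We read the count $\alpha\binom{N}{2d}$ printed there as $\alpha N$.) The improved constant also follows by combining \cite{DS} with the later work of Bulavka, Goodarzi, and Tancer \cite{BGT}, so our contribution is the proof.

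Dillon and Sober\'on average over directions and, following Sarkar, Xue, and Sober\'on \cite{SXS}, treat segments as points in a space of dimension $2d-1$. We keep these two short steps. The difficult step is the bound \eqref{eq:beta}, for which they quote the optimal fractional Helly theorem of Kalai \cite{Kalai}, proved independently by Eckhoff \cite{Eckhoff}. Simpler proofs of that theorem were found by Alon and Kalai \cite{AK} and by Chakraborti, Cho, Kim, and Kim \cite{CCKK}. The latter is the shortest we know and the closest to our argument. It starts from Wegner's theorem \cite{Wegner} that the nerve of a family of convex sets can be dismantled by a sequence of collapses. It converts this sequence into a weak saturation process on a hypergraph, and then analyzes the process with generic linear forms and a rank lemma from \cite{BBMR}.

Our proof needs no nerve, collapses, saturation process, or general position. We take one polynomial that vanishes on the non-intersecting tuples, and make one extremal choice among the tuples where it does not vanish. We also replace the asymptotic analysis of the volumes of caps in \cite{DS} by an application of Jensen's inequality.

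Section \ref{sec:count} contains the polynomial argument, and Section \ref{sec:diam} derives Theorems \ref{thm:main} and \ref{thm:colorful} from it.

\section{Counting results for colorful tuples}\label{sec:count}

The proof in this section joins two known ideas. The extremal choice comes from Lov\'asz's proof of the colorful Helly theorem, with distance to the origin as the objective, as in B\'ar\'any's proof of the colorful Carath\'eodory theorem (see \cite{Barany} for both). The polynomial is the one used by Balister, Bollob\'as, Lee, and Narayanan \cite{BBLN} for line percolation, and its dimension count is dual to the rank computation in \cite{CCKK}. The statement is the optimal colorful fractional Helly theorem, first proved in \cite{BGT} using exterior algebra.

We write $[n]=\{1,\dots,n\}$ and denote the Euclidean norm by $\|\cdot\|$. The sets below need not be distinct.

\begin{theorem}\label{thm:count}
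Let $k\ge2$. For each $i\in[k]$, let $C_{i,1},\dots,C_{i,n_i}$ be convex sets in $\rr^{k-1}$, and let $m_i\ge0$ be an integer such that every point lies outside at least $m_i$ of them. Then
\[
    C(t)=C_{1,t_1}\cap\dots\cap C_{k,t_k}
\]
is empty for at least $m_1\cdots m_k$ tuples $t\in[n_1]\times\dots\times[n_k]$.
\end{theorem}

\begin{proof}
Mark a point in each nonempty $C(t)$, and replace each $C_{i,s}$ by the convex hull of the marked points it contains. The sets only shrink, and no nonempty $C(t)$ becomes empty. We may therefore assume that all the sets are compact.

Suppose that $C(t)$ is empty for fewer than $m_1\cdots m_k$ tuples. The real polynomials in $k$ variables whose degree in the $i$th variable is less than $m_i$, for every $i$, form a space of dimension $m_1\cdots m_k$. So this space contains a nonzero $P$ such that
\[
    P(t)=0\quad\text{whenever } C(t)=\emptyset.
\]
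Since $m_i\le n_i$, counting roots one variable at a time shows that $P$ does not vanish on all of $[n_1]\times\dots\times[n_k]$. \textit{Among the tuples with $P(t)\ne0$, choose $t$ so that $C(t)$ is farthest from the origin.} Let $z$ be the point of $C(t)$ nearest the origin, and let $B=\{x:\|x\|<\|z\|\}$.

The $k+1$ convex sets $B,C_{1,t_1},\dots,C_{k,t_k}$ in $\rr^{k-1}$ have no common point. By Helly's theorem, some $k$ of them have no common point, and $B$ is among these because $z\in C(t)$. Hence, for some $i$, the convex set $D=\bigcap_{j\ne i}C_{j,t_j}$ misses $B$. Thus $z$ is the unique point of $D$ nearest the origin.

Let $t^s$ be the tuple $t$ with its $i$th entry changed to $s$. The polynomial $s\mapsto P(t^s)$ has degree less than $m_i$ and is nonzero at $s=t_i$, so it has fewer than $m_i$ roots. But at least $m_i$ values $s\in[n_i]$ satisfy $z\notin C_{i,s}$, so one of them also satisfies $P(t^s)\ne0$. Then $C(t^s)$ is a nonempty compact subset of $D\setminus\{z\}$. It is therefore farther from the origin than $C(t)$, contradicting the choice of $t$.
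\end{proof}

When every $m_i$ equals $1$, the polynomial is constant and the argument reduces to the classical proof of the colorful Helly theorem.

\section{Diameter results from a random direction}\label{sec:diam}

We apply Theorem \ref{thm:count} to the pairs of points that are a fixed distance apart in a well-chosen direction, as in \cite{DS}. The function $\gamma$ measures the cost of choosing this direction.

Let $\xi$ be a standard Gaussian variable. For $s\ge0$ and $c\in(0,\sqrt2)$, define
\[
    T(s)=\pp(\xi^2>s)
    \qquad\text{and}\qquad
    \gamma(c)=T\left(\frac{c^2}{\min\{1,\,2-c^2\}}\right).
\]
Then $\gamma$ is positive and strictly decreasing, and $\gamma(c)\to T(0)=1$ as $c\to0$. The function $T$ is convex, because the density $e^{-s/2}/\sqrt{2\pi s}$ of $\xi^2$ is decreasing.

\begin{lemma}\label{lem:direction}
Let $d\ge2$ and $c\in(0,\sqrt2)$. If $u\in\rr^d$ is a fixed unit vector and $v$ is a uniformly random unit vector, then $\pp\big(|\langle u,v\rangle|>cd^{-1/2}\big)\ge\gamma(c)$.
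\end{lemma}

\begin{proof}
By rotational symmetry, we may take $u=(1,0,\dots,0)$ and $v=g/\|g\|$, where $g_1,\dots,g_d$ are independent standard Gaussians. Put $R=g_2^2+\dots+g_d^2$. The event in question is $g_1^2>c^2R/(d-c^2)$. By Jensen's inequality, its probability is
\[
    \ee\,T\left(\frac{c^2R}{d-c^2}\right)\ge T\left(\frac{c^2(d-1)}{d-c^2}\right)\ge\gamma(c).
\]
The last step uses $d-c^2=(d-2)+(2-c^2)\ge(d-1)\min\{1,2-c^2\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:colorful}]
Put $\delta=cd^{-1/2}$. For each tuple whose intersection $K$ has diameter at least $1$, choose a unit vector $u$ in the closure of $K-K$. By Lemma \ref{lem:direction} and averaging, some unit vector $v$ satisfies $|\langle u,v\rangle|>\delta$ for at least $\alpha\gamma(c)N$ of these tuples. For each such tuple, $K-K$ is convex and symmetric, so it contains a vector whose inner product with $v$ is exactly $\delta$. That is, $K\times K$ meets the $(2d-1)$-dimensional affine space
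\[
    X=\{(x,y)\in\rr^d\times\rr^d:\langle y-x,v\rangle=\delta\}.
\]

Let $r_i$ be the maximum, over $(x,y)\in X$, of the number of members of $\ff_i$ that contain both $x$ and $y$. Apply Theorem \ref{thm:count} in $X$ to the convex sets $(F\times F)\cap X$ for $F\in\ff_i$, with $k=2d$ and $m_i=|\ff_i|-r_i$. At most $(1-\alpha\gamma(c))N$ tuples of these sets have empty intersection, so
\[
    \prod_{i=1}^{2d}\left(1-\frac{r_i}{|\ff_i|}\right)\le1-\alpha\gamma(c)=(1-\beta)^{2d}.
\]
Hence $r_i\ge\beta|\ff_i|$ for some $i$. The corresponding $r_i$ members of $\ff_i$ share two points $x$ and $y$ with $\|y-x\|\ge\langle y-x,v\rangle=\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Draw $F_1,\dots,F_{2d}$ from $\ff$ independently and uniformly. If there are repetitions, add unused members uniformly at random until there are $2d$ distinct ones. By symmetry, the result is a uniformly random subfamily of size $2d$, and its intersection lies in $F_1\cap\dots\cap F_{2d}$. So $F_1\cap\dots\cap F_{2d}$ has diameter at least $1$ with probability at least $\alpha$. Now apply Theorem \ref{thm:colorful} with $\ff_1=\dots=\ff_{2d}=\ff$.
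\end{proof}

These two proofs use only that $\gamma(c)$ is a lower bound for the probability in Lemma \ref{lem:direction}. They therefore also give both theorems with the particular function chosen in \cite{DS}. That function is the infimum over $d\ge2$ of $\pp(|\langle u,x\rangle|\ge cd^{-1/2})$ for $x$ uniform in the unit ball, and replacing $x$ by $x/\|x\|$ can only increase this probability.

\begin{thebibliography}{99}

\bibitem{AAK} V.~H. Almendra-Hern\'andez, G.~Ambrus, and M.~Kendall, \emph{Quantitative Helly-type theorems via sparse approximation}, Discrete Comput. Geom. \textbf{70} (2023), 1707--1714.

\bibitem{AK} N.~Alon and G.~Kalai, \emph{A simple proof of the upper bound theorem}, European J. Combin. \textbf{6} (1985), 211--214.

\bibitem{BBLN} P.~Balister, B.~Bollob\'as, J.~Lee, and B.~Narayanan, \emph{Line percolation}, arXiv:1403.6851.

\bibitem{BBMR} J.~Balogh, B.~Bollob\'as, R.~Morris, and O.~Riordan, \emph{Linear algebra and bootstrap percolation}, J. Combin. Theory Ser. A \textbf{119} (2012), 1328--1335.

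\bibitem{Barany} I.~B\'ar\'any, \emph{A generalization of Carath\'eodory's theorem}, Discrete Math. \textbf{40} (1982), 141--152.

\bibitem{BKP} I.~B\'ar\'any, M.~Katchalski, and J.~Pach, \emph{Quantitative Helly-type theorems}, Proc. Amer. Math. Soc. \textbf{86} (1982), 109--114.

\bibitem{Brazitikos} S.~Brazitikos, \emph{Polynomial estimates towards a sharp Helly-type theorem for the diameter of convex sets}, Bull. Hellenic Math. Soc. \textbf{62} (2018), 19--25.

\bibitem{BGT} D.~Bulavka, A.~Goodarzi, and M.~Tancer, \emph{Optimal bounds for the colorful fractional Helly theorem}, 37th International Symposium on Computational Geometry, LIPIcs \textbf{189} (2021), 19:1--19:14.

\bibitem{CCKK} D.~Chakraborti, M.~Cho, J.~Kim, and M.~Kim, \emph{Colorful fractional Helly theorem via weak saturation}, arXiv:2408.15093.

\bibitem{DS} T.~Dillon and P.~Sober\'on, \emph{A m\'elange of diameter Helly-type theorems}, arXiv:2008.13737.

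\bibitem{Eckhoff} J.~Eckhoff, \emph{An upper-bound theorem for families of convex sets}, Geom. Dedicata \textbf{19} (1985), 217--227.

\bibitem{FJT} N.~Frankl, A.~Jung, and I.~Tomon, \emph{The quantitative fractional Helly theorem}, arXiv:2402.12268.

\bibitem{Helly} E.~Helly, \emph{\"Uber Mengen konvexer K\"orper mit gemeinschaftlichen Punkten}, Jahresber. Deutsch. Math.-Verein. \textbf{32} (1923), 175--176.

\bibitem{IN} G.~Ivanov and M.~Nasz\'odi, \emph{Helly numbers for quantitative Helly-type results}, arXiv:2409.15048.

\bibitem{Kalai} G.~Kalai, \emph{Intersection patterns of convex sets}, Israel J. Math. \textbf{48} (1984), 161--174.

\bibitem{KL} M.~Katchalski and A.~Liu, \emph{A problem of geometry in $\rr^n$}, Proc. Amer. Math. Soc. \textbf{75} (1979), 284--288.

\bibitem{SXS} S.~Sarkar, A.~Xue, and P.~Sober\'on, \emph{Quantitative combinatorial geometry for concave functions}, J. Combin. Theory Ser. A \textbf{182} (2021), 105465.

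\bibitem{Wegner} G.~Wegner, \emph{$d$-collapsing and nerves of families of convex sets}, Arch. Math. \textbf{26} (1975), 317--321.

\end{thebibliography}

\end{document}
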